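\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\bf\Large Triple systems without a non-trivial intersecting family of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,t)$ be the maximum number of edges in an $n$-vertex $3$-graph that has no $t$ pairwise intersecting edges with empty common intersection.
Mubayi and Verstra\"ete conjectured that for $m\ge4$ the value $f(n,3m+1)$ is attained by Steiner systems of index $m-1$, which have about $(m-1)n^2/6$ edges. Liu showed that these systems can be improved by a linear number of edges.
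We prove that the conjecture fails even asymptotically for every $m\ge 4$, and that
$f(n,3m+1)=(2m-1)n^2/12+O(n^{3/2})$ for every large $m$.
The lower bound comes from a symplectic form over $\mathbb{F}_2$, and a stability theorem shows that its parity structure is forced.
We also prove that $f(n,3m+2)=mn^2/6+O(n)$ for every large $m$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Write $[n]=\{1,\ldots,n\}$, and let $\binom{V}{k}$ be the family of $k$-element subsets of $V$.
A family is \emph{intersecting} if no two of its members are disjoint. An intersecting family is \emph{non-trivial} if no vertex belongs to all of its members.
The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} bounds the size of an intersecting family in $\binom{[n]}{k}$ by $\binom{n-1}{k-1}$ when $n\ge 2k$. This is the size of a \emph{star}, the family of all $k$-sets through one vertex.
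Erd\H{o}s conjectured that for $k\ge3$ the same bound holds for families with no non-trivial intersecting subfamily of size three.
Mubayi and Verstra\"ete proved this in a more general form.

\begin{theorem}[Mubayi and Verstra\"ete, \cite{MV}]\label{thm-MV}
Let $3\le t\le k$ and $n\ge tk/(t-1)$. If $\cF\subset\binom{[n]}{k}$ has no non-trivial intersecting subfamily of size $t$, then $|\cF|\le\binom{n-1}{k-1}$.
\end{theorem}

They conjectured that for $k\ge4$ and large $n$ the restriction $t\le k$ can be dropped. This was confirmed by Liu.

\begin{theorem}[Liu, \cite{Liu}]\label{thm-Liu}
Let $t>k\ge4$ and let $n$ be sufficiently large. If $\cF\subset\binom{[n]}{k}$ has no non-trivial intersecting subfamily of size $t$, then $|\cF|\le\binom{n-1}{k-1}$.
\end{theorem}

This leaves the uniformity $k=3$, where stars are in general not optimal.
Call a $3$-graph \emph{$t$-admissible} if it has no non-trivial intersecting subfamily of size $t$. Let $f(n,t)$ be the maximum number of edges in a $t$-admissible $3$-graph on $n$ vertices.
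The \emph{codegree} of a pair of vertices is the number of edges containing it. A \emph{Steiner $(n,3,\lambda)$-system} is an $n$-vertex $3$-graph in which every pair has codegree $\lambda$.
Mubayi and Verstra\"ete observed that for $m\ge4$ a Steiner $(n,3,m-1)$-system is $(3m+1)$-admissible, and they proposed that nothing does better.

\begin{conjecture}[Mubayi and Verstra\"ete, \cite{MV}]\label{conj-MV}
Let $m\ge4$ and let $n$ be sufficiently large. Then
\[
f(n,3m+1)\le\frac{m-1}{3}\binom{n}{2},
\]
and only Steiner $(n,3,m-1)$-systems attain this bound.
\end{conjecture}

Liu \cite{Liu} showed that the conjecture is false as stated, by adding a perfect matching to a Steiner system.
This gains $n/3$ edges. It leaves open whether the conjectured main term $(m-1)n^2/6$ is correct and, if not, what the main term is.
We are not aware of later progress on these questions.

Our main result answers the first question for every $m\ge4$ and the second for every large $m$.
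Here and below, the constants implied by $O(\cdot)$ depend only on $m$.

\begin{theorem}\label{thm-main}
For every $m\ge4$,
\[
f(n,3m+1)\ge\frac{2m-1}{12}\,n^2-O(n^{3/2}),
\]
and the error term can be replaced by $O(n)$ for infinitely many $n$. For every $m\ge10^7$,
\[
f(n,3m+1)\le\frac{2m-1}{12}\,n^2+O(n).
\]
\end{theorem}

Thus the best average codegree is $m-\frac12$, and not $m-1$.
The constant $10^7$ has not been optimized, but some restriction is needed: the upper bound is false for $m=4$ (see Section 6).

In the other two residue classes Steiner systems do much better.

\begin{theorem}\label{thm-other}
For every $m\ge10^7$ we have
\[
f(n,3m+2)=\frac{m}{6}\,n^2+O(n)
\]
and
\[
\frac{m}{6}\,n^2-O(n)\le f(n,3m+3)\le\left(m+\frac{2000}{m}\right)\frac{n^2}{6}+O(n).
\]
\end{theorem}

In the construction for Theorem \ref{thm-main}, the pairs of codegree $m$ form a blow-up of a symplectic graph, and each vertex has an even number of neighbours in each edge.
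The next result shows that every nearly extremal $3$-graph has approximately this parity property.

\begin{theorem}\label{thm-stability}
Fix $m\ge10^7$ and let $n\to\infty$. Suppose that $\cF$ is a $(3m+1)$-admissible $3$-graph with $n$ vertices and at least $\left(\frac{2m-1}{12}-o(1)\right)n^2$ edges.
Then one can delete $o(n^2)$ edges so that the remaining $3$-graph $\cH$, and the graph $\Gamma$ of pairs with codegree at least $m$ in $\cH$, satisfy the following.
\begin{itemize}
\item[(i)] All but $o(n^2)$ pairs have codegree $m-1$ or $m$.
\item[(ii)] For all but $o(n^3)$ choices of a vertex $x$ and an edge $E\in\cH$, the number of $\Gamma$-neighbours of $x$ in $E$ is $0$ or $2$.
\item[(iii)] The graph $\Gamma$ has density $\frac12+o(1)$, and all but $o(n^2)$ pairs have $(\frac14+o(1))n$ common neighbours. That is, $\Gamma$ is quasi-random in the sense of \cite{CGW}.
\end{itemize}
\end{theorem}

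The upper bound rests on one local constraint. For almost every vertex $x$ and edge $abc$, the codegrees of $xa$, $xb$, $xc$ add up to at most $t-2$.
When $t=3m+1$, averaging this constraint leads to the constant $m-\frac13$.
To reach $m-\frac12$ we first prove a stability estimate: a vertex pays, in its own average codegree, for codegrees other than $m-1$ and $m$.
We then show that whatever can be gained from vertices with more than $n/2$ neighbours in $\Gamma$ is only an $O(1/m)$ fraction of what is lost elsewhere, with an absolute implied constant.

Section 2 contains the lemmas that are common to all three residue classes.
Theorems \ref{thm-main}, \ref{thm-other} and \ref{thm-stability} are proved in Sections 3, 4 and 5, respectively, and Section 6 discusses the cases that remain open.
The admissibility of our constructions is checked in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
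\section{Preliminaries}
We write $xy$ and $xyz$ for the sets $\{x,y\}$ and $\{x,y,z\}$.
For a real number $z$ put $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$.

A non-trivial intersecting $3$-graph contains at most four edges with empty intersection: take one edge and, for each of its vertices, an edge missing that vertex.
So for $t\ge4$ every non-trivial intersecting subfamily of a $t$-admissible $3$-graph has at most $t-1$ edges.

The following lemma is used only for the lower bounds. Its proof is in the Appendix.

\begin{lemma}\label{lem-structure}
Let $m\ge4$ and let $\cL$ be a $3$-graph with all codegrees at most $m$. Suppose that $\cI\subset\cL$ is a non-trivial intersecting family with $|\cI|\ge3m+1$.
Then $|\cI|=3m+1$, and there are an edge $abc\in\cL$ and a vertex $x\notin abc$ such that $xa$, $xb$ and $xc$ all have codegree $m$.
\end{lemma}

The rest of this section prepares the upper bounds. Let $m\ge10^7$, and write $t=3\mu+\gamma+2$, where
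\[
(\mu,\gamma)=
\begin{cases}
(m-\frac12,\frac12)&\text{if }t=3m+1,\\
(m,0)&\text{if }t=3m+2,\\
(m,1)&\text{if }t=3m+3.
\end{cases}
\]
Let $\cF$ be a $t$-admissible $3$-graph on a set $V$ of $n$ vertices, where $n$ is large in terms of $m$.
The symbol $\Ex$ denotes the average over vertices chosen uniformly and independently from $V$.

We start with a standard cleaning step (compare \cite{KMV}).
As long as some pair has codegree one, delete the edge that contains it. Let $\cH$ be the $3$-graph that remains.
Let $w(x,y)$ be the codegree of $xy$ in $\cH$, with $w(x,x)=0$, and define
\[
\psi(x,y)=w(x,y)-\mu,\qquad \theta(x,y)=\max\{w(x,y),3\}-\mu.
\]
Each deletion creates a new pair of codegree zero. So $|\cF\setminus\cH|$ is at most the number of pairs of codegree zero in $\cH$.
Since $6|\cH|=\sum_{x,y}w(x,y)$, it follows that
\begin{equation}\label{eq-size}
|\cF|\le(\mu+\Ex\theta)\,\frac{n^2}{6}.
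\end{equation}
Our task is to bound $\Ex\theta$. If $\Ex\theta<-\frac12$ then all of our upper bounds hold, so from now on we assume that
\begin{equation}\label{eq-assume}
\Ex\theta\ge-\tfrac12.
\end{equation}

Say that an edge $E\in\cH$ is \emph{far} from a vertex $x$ if $x\notin E$ and no edge of $\cH$ consists of $x$ and two vertices of $E$.
The next lemma comes from the two classical non-trivial intersecting families of Hilton and Milner \cite{HM}.

\begin{lemma}\label{lem-local}
Let $abc\in\cH$.
\begin{itemize}
\item[(a)] We have $w(a,b)+w(b,c)+w(a,c)\le t+1$. In particular, all codegrees are at most $t-3$.
\item[(b)] If $abc$ is far from $x$, then $w(x,a)+w(x,b)+w(x,c)\le t-2$. Equivalently,
$\psi(x,a)+\psi(x,b)+\psi(x,c)\le\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The edges with at least two vertices in $abc$ form an intersecting family of size $w(a,b)+w(b,c)+w(a,c)-2$.
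Each of the three codegrees is at least two, so each of $a,b,c$ is missed by one of these edges. Hence the family is non-trivial, and its size is at most $t-1$.

(b) If at most one of the three codegrees is positive, we are done by (a).
Otherwise consider $abc$ together with all edges that contain $x$ and meet $abc$.
Each of the latter edges meets $abc$ in exactly one vertex, so this intersecting family has size $1+w(x,a)+w(x,b)+w(x,c)$.
It is non-trivial, because $x\notin abc$ and two of its edges meet $abc$ in different single vertices.
\end{proof}

By part (a) we have $w\le3\mu$, and so
\begin{equation}\label{eq-basic}
|\psi|\le2\mu,\qquad |\theta|\le|\psi|\le2|\theta|,\qquad \psi\le\theta\le\psi+3 .
\end{equation}

An edge that is not far from $x$ contains a pair $uv$ with $xuv\in\cH$. There are at most $tn/2$ such pairs, so
\begin{equation}\label{eq-far}
\text{at most $t^2n/2$ edges are not far from $x$.}
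\end{equation}
Call a vertex $b$ \emph{exceptional for $x$} if it lies in more than $n$ of these edges.
By \eqref{eq-far}, at most $2t^2=O(1)$ vertices are exceptional for $x$.

Now let
\[
\Delta_x=\Ex_y|\psi(x,y)|,\qquad G=\{x\in V:\Delta_x\le\mu/20\},\qquad B=V\setminus G,\qquad \beta=|B|/n .
\]

\begin{lemma}\label{lem-beta}
We have $\beta\le800/\mu<10^{-4}$.
\end{lemma}
\begin{proof}
Summing Lemma \ref{lem-local}(a) over all edges gives $\Ex w^2\le\frac{t+1}{3}\Ex w\le(\mu+\frac43)\Ex w$. Therefore
\[
\Ex\psi^2\le\mu^2-(\mu-\tfrac43)\Ex w .
\]
Let $z$ be the proportion of ordered pairs with $w\le2$. Then $z(\mu-2)^2\le\Ex\psi^2$, and \eqref{eq-assume} gives $\Ex w\ge\mu-\frac12-3z$. Hence
\[
\Ex\psi^2\le\frac{11}{6}\mu+\frac{3\mu}{(\mu-2)^2}\,\Ex\psi^2,
\]
which implies $\Ex\psi^2\le2\mu$. Finally, $\beta(\mu/20)^2\le\Ex\Delta_x^2\le\Ex\psi^2$.
\end{proof}

The next lemma turns a constraint on the edges through one vertex into a bound on an average over all of $V$.

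\begin{lemma}\label{lem-link}
Suppose that $b$ is not exceptional for $x$. Let $0\le\kappa\le L$ and let $\varphi:V\to[-L,L]$.
If $\varphi(a)+\varphi(c)\le-\kappa$ for every edge $abc\in\cH$ that is far from $x$, then
\[
\mu\,\Ex\varphi\le-\frac{\kappa\mu}{2}+\left(L+\frac\kappa2\right)\Delta_b+3L .
\]
\end{lemma}
\begin{proof}
The vertex $b$ lies in $\frac n2\Ex_a w(b,a)\ge\frac n2(\mu-\Delta_b)$ edges, and at most $n$ of them are not far from $x$. So
\[
\sum_{a\in V}w(b,a)\varphi(a)=\sum_{abc\in\cH}\bigl(\varphi(a)+\varphi(c)\bigr)\le-\frac{\kappa n}{2}(\mu-\Delta_b)+3Ln,
\]
where the middle sum runs over the edges containing $b$.
The left side is at least $n(\mu\,\Ex\varphi-L\Delta_b)$.
\end{proof}

For $x\in V$ define
\[
g_x=\Ex_y\,\theta(x,y)\one_G(y),\qquad u_x=\Ex_y\,|\psi(x,y)|\one_G(y),
\]
and let $M_x$ be the maximum of $\psi(x,b)$ over all $b\in G$ that are not exceptional for $x$.
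We call $x$ \emph{tame} if $M_x\le\gamma$, and \emph{wild} otherwise.
The values of $\psi$ lie in $\gamma+\mathbb{Z}$, so a wild vertex has $M_x\ge\gamma+1$.

\begin{lemma}\label{lem-wild}
If $x$ is wild, then $g_x\le-\max\{1/8,\,u_x/36\}$. Every vertex $x$ satisfies $g_x\le3-u_x/36$.
\end{lemma}
\begin{proof}
Let $x$ be wild and put $M=M_x$, so that $M\ge1$ and $M-\gamma\ge M/2$.
Choose $b\in G$, not exceptional for $x$, with $\psi(x,b)=M$. Let
\[
\varphi(a)=\min\bigl\{\max\{\psi(x,a),-2M\},\,M\bigr\}.
\]
Consider an edge $abc$ that is far from $x$. Lemma \ref{lem-local}(b) gives $\psi(x,a)+\psi(x,c)\le-M/2$.
If both terms are at least $-2M$, then $\varphi(a)+\varphi(c)\le-M/2$. If one of them is below $-2M$, then $\varphi(a)+\varphi(c)\le-2M+M$.
So Lemma \ref{lem-link} applies with $L=2M$ and $\kappa=M/2$. As $\Delta_b\le\mu/20$, it yields
\[
\Ex\varphi\le\left(-\frac14+\frac{9}{80}+\frac6\mu\right)M .
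\]

Let $a\in G$ be not exceptional for $x$. Then $\varphi(a)=\max\{\psi(x,a),-2M\}$.
If $2M\le\mu-3$, then $\theta(x,a)\le\varphi(a)$.
If $2M>\mu-3$, then $\theta(x,a)\le\varphi(a)+3\le\varphi(a)+7M/\mu$.
Therefore
\[
g_x\le\Ex\varphi+2M\beta+\frac{7M}{\mu}+O(1/n)\le-\frac M8\le-\frac18 .
\]
By \eqref{eq-basic} and the identity $|\theta|=2\theta^+-\theta$, we also have
\[
\frac{u_x}{2}\le\Ex_y|\theta(x,y)|\one_G(y)\le2M-g_x+O(1/n)\le-18g_x .
\]
This proves the first statement, and with it the second one for wild vertices.
For tame $x$ the same identity gives $u_x/2\le2\gamma-g_x+O(1/n)$, and so $g_x\le3-u_x/2$.
\end{proof}

The quantities $g_x$ ignore the pairs $(x,y)$ with $y\in B$. Those pairs make a negative contribution in total.

\begin{lemma}\label{lem-B}
We have $\Ex\theta\le\Ex g_x-\mu\beta/1000$.
\end{lemma}
\begin{proof}
For $y\in B$ we have $u_y\ge\mu/20-2\mu\beta\ge\mu/21$. So Lemma \ref{lem-wild} gives $g_y\le3-\mu/756\le-\mu/800$.
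Since $\theta$ is symmetric, for such $y$ we get
\[
\Ex_x\theta(x,y)\le g_y+2\mu\beta\le-\frac{\mu}{1000}.
\]
It remains to note that $\Ex\theta=\Ex g_x+\Ex_{x,y}\,\theta(x,y)\one_B(y)$.
\end{proof}

We keep all of this notation in the upper bound proofs below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm-main}}
\subsection{Lower Bound}
\noindent$\bullet$ \textbf{The symplectic construction.}\\
Let $h\ge1$ and $N\ge m$ be integers, and put $q=4^h$.
Let $P$ be the set of non-zero vectors in $\mathbb{F}_2^{2h}$, equipped with the form
\[
\langle a,b\rangle=\sum_{i=1}^{h}(a_ib_{h+i}+a_{h+i}b_i)\in\mathbb{F}_2 .
\]
We regard its values as the integers $0$ and $1$ when convenient.
A \emph{line} is a set $\{a,b,c\}\subset P$ with $a+b+c=0$. Any two distinct vectors of $P$ lie in exactly one line.
Since $\langle a,a\rangle=0$ for all $a$, every line satisfies $\langle a,b\rangle=\langle a,c\rangle=\langle b,c\rangle$.

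Define a $3$-graph $\cL_1$ on $P\times\mathbb{Z}_N$ as follows. For each line $\{a,b,c\}$ take all triples
\[
\{(a,i),(b,j),(c,k)\}\quad\text{with}\quad i+j+k\in\{1,2,\ldots,m-1+\langle a,b\rangle\}\subset\mathbb{Z}_N .
\]
Two vertices $(a,i)$ and $(b,j)$ have codegree $m-1+\langle a,b\rangle$ if $a\ne b$, and codegree $0$ if $a=b$.
By Claim \ref{claim-L1} in the Appendix, $\cL_1$ is $(3m+1)$-admissible.

For each $a\in P$ there are $q-2$ other vectors $b\in P$, and $q/2$ of them satisfy $\langle a,b\rangle=1$.
Writing $n'=(q-1)N$ for the number of vertices, we obtain
\[
|\cL_1|=\frac{n'N}{6}\left((m-1)(q-2)+\frac q2\right)=\left(m-\frac12-\frac{m-3/2}{q-1}\right)\frac{n'^2}{6}.
\]
Taking $N=m$ gives $f(n,3m+1)\ge\frac{2m-1}{12}n^2-O(n)$ whenever $n=m(4^h-1)$.

For a general large $n$, choose $h$ with $\sqrt n\le q<4\sqrt n$, let $N=\lfloor n/(q-1)\rfloor$, and add $n-n'<4\sqrt n$ isolated vertices.
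This gives $f(n,3m+1)\ge\frac{2m-1}{12}n^2-O(n^{3/2})$.

\subsection{Upper Bound}
Here $t=3m+1$, $\mu=m-\frac12$ and $\gamma=\frac12$. Call a pair \emph{heavy} if its codegree is at least $m$, and let $\Gamma$ be the graph of heavy pairs.
Put $S(x,y)=1$ if $xy$ is heavy, and $S(x,y)=-1$ otherwise. Let $\rho=|\psi|-\frac12$.
Thus $\rho$ is a non-negative integer that vanishes exactly on the pairs of codegree $m-1$ or $m$, and
\begin{equation}\label{eq-split}
\left|w-\mu-\tfrac12S\right|=\rho .
\end{equation}
Define
\[
\delta_x=\Ex_yS(x,y),\qquad s_x=\Ex_y\rho(x,y),\qquad K(x,b)=\Ex_yS(x,y)S(b,y).
\]
The degree of $x$ in $\Gamma$ is $(1+\delta_x)n/2$.
For $E\in\cH$, let $\sigma(E)$ be the proportion of vertices that have exactly one $\Gamma$-neighbour in $E$. Finally, set
\[
\delta^+=\Ex\delta_x^+,\qquad\delta^-=\Ex\delta_x^-,\qquad s=\Ex s_x,\qquad\sigma=\frac1{n^2}\sum_{E\in\cH}\sigma(E).
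\]

One should think of $\delta^+$ as the gain over the symplectic construction, and of $\delta^-+s$ as the loss.
The first lemma makes this precise.

\begin{lemma}\label{lem-balance}
We have $\Ex\theta\le\frac12\delta^+-\frac1{3000}(\delta^-+s)+O(1/n)$.
\end{lemma}
\begin{proof}
Let $s'_x=\Ex_y\rho(x,y)\one_G(y)$. We claim that every vertex $x$ satisfies
\begin{equation}\label{eq-row}
g_x\le\frac{\delta_x^+}{2}-\frac{\delta_x^-+s'_x}{72}+\frac\beta2+O(1/n).
\end{equation}
If $x$ is wild, then Lemma \ref{lem-wild} gives $g_x\le-\frac1{16}-\frac{u_x}{72}$. This suffices, as $\delta_x^-\le1$ and $s'_x\le u_x$.

Suppose that $x$ is tame, and let $y\in G$ be not exceptional for $x$. Then $w(x,y)\le m$, so $\psi(x,y)=\frac12S(x,y)-\rho(x,y)$.
It follows that
\[
\theta(x,y)\le\tfrac12S(x,y)-\tfrac12\rho(x,y).
\]
Indeed, if $w(x,y)\ge3$ then $\theta=\psi$, and otherwise $\theta=3-\mu$ and $\rho\le\mu$.
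Averaging over $y$ gives $g_x\le\frac12(\delta_x+\beta-s'_x)+O(1/n)$, which proves \eqref{eq-row}.

Now average \eqref{eq-row} over $x$ and apply Lemma \ref{lem-B}. We get
\[
\Ex\theta\le\frac{\delta^+}{2}-\frac{\delta^-+\Ex s'_x}{72}-\left(\frac{\mu}{1000}-\frac12\right)\beta+O(1/n).
\]
The lemma follows, because $s\le\Ex s'_x+2\mu\beta$ and $\frac{\mu}{1000}-\frac12\ge\frac{2\mu}{3000}$.
\end{proof}

The second lemma is the key step. It says that the gain is a very small fraction of the loss.

\begin{lemma}\label{lem-gain}
We have
\[
\delta^+\le\frac7\mu(\delta^-+s)+O(1/n)\qquad\text{and}\qquad\sigma\le s+\frac\mu2\delta^-+O(1/n).
\]
\end{lemma}
\begin{proof}
Fix an ordered heavy pair $(x,b)$. Among the edges $abc$ containing $b$, let $\ell(x,b)$ count those for which neither $xa$ nor $xc$ is heavy. Let $k(x,b)$ count those for which both are heavy. Then
\[
\sum_{a\in V}w(b,a)S(x,a)=2k(x,b)-2\ell(x,b).
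\]
By \eqref{eq-split}, the left side is at least $n\left(\mu\delta_x+\frac12K(x,b)-s_b\right)$. Hence
\begin{equation}\label{eq-link}
\mu\delta_x+\frac{2\ell(x,b)}{n}\le-\frac{K(x,b)}{2}+s_b+\frac{2k(x,b)}{n}.
\end{equation}

To estimate $K(x,b)$ we use the edges that contain the pair $xb$ itself. Let $xbc\in\cH$ and $y\in V$. Inspecting the sign patterns shows that
\begin{equation}\label{eq-parity}
S(x,y)S(b,y)+S(c,y)=
\begin{cases}
0&\text{if $y$ has $0$ or $2$ neighbours in $xbc$,}\\
\pm2&\text{if $y$ has exactly one neighbour in $xbc$,}\\
2&\text{if $y$ has $3$ neighbours in $xbc$,}
\end{cases}
\end{equation}
where neighbours are taken in $\Gamma$. Averaging over $y$ gives
\[
-K(x,b)\le\delta_c^++2\sigma(xbc).
\]
There are $w(x,b)\ge m$ choices for $c$. Averaging over them and substituting into \eqref{eq-link}, we obtain
\begin{equation}\label{eq-R}
\mu\delta_x+\frac{2\ell(x,b)}{n}\le R(x,b),
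\end{equation}
where
\[
R(x,b)=s_b+\frac{2k(x,b)}{n}+\frac1m\sum_{c:\,xbc\in\cH}\left(\frac{\delta_c^+}{2}+\sigma(xbc)\right)\ge0 .
\]

Let $R$ be $n^{-2}$ times the sum of $R(x,b)$ over all ordered heavy pairs. We bound it term by term.
\begin{itemize}
\item The terms $s_b$ contribute at most $s$.
\item An edge counted by $k(x,b)$ is not far from $x$, by Lemma \ref{lem-local}(b). So by \eqref{eq-far} the terms $2k(x,b)/n$ contribute $O(1/n)$.
\item A vertex $c$ forms an edge with at most $3mn$ ordered pairs $(x,b)$. So the terms $\delta_c^+$ contribute at most $\frac32\delta^+$.
\item Each edge arises from at most six ordered triples $(x,b,c)$. So the terms $\sigma(xbc)$ contribute at most $6\sigma/m$.
\end{itemize}
Therefore
\begin{equation}\label{eq-Rbound}
R\le s+\frac32\delta^++\frac{6\sigma}{m}+O(1/n).
\end{equation}

We now sum \eqref{eq-R} twice. First sum it over all ordered heavy pairs.
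A vertex $x$ has at least $n/2$ neighbours in $\Gamma$ if $\delta_x\ge0$, and at most $n/2$ otherwise.
Moreover, $\sum\ell(x,b)$ counts the pairs $(x,E)$ in which $x$ has exactly one neighbour in $E$, so it equals $\sigma n^3$. Thus
\[
\frac\mu2(\delta^+-\delta^-)+2\sigma\le R .
\]
Together with \eqref{eq-Rbound}, this gives $\sigma\le s+\frac\mu2\delta^-+O(1/n)$, which is the second assertion.

Next sum \eqref{eq-R} only over the heavy pairs with $\delta_x>0$. This gives $\frac\mu2\delta^+\le R$.
By \eqref{eq-Rbound} and the bound just proved for $\sigma$,
\[
\frac\mu2\delta^+\le2s+\frac32\delta^++3\delta^-+O(1/n).
\]
Hence $\delta^+\le\frac{6}{\mu-3}(\delta^-+s)+O(1/n)$, and the first assertion follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-main}]
Lemmas \ref{lem-balance} and \ref{lem-gain} give
\begin{equation}\label{eq-final}
\Ex\theta\le\left(\frac{7}{2\mu}-\frac1{3000}\right)(\delta^-+s)+O(1/n)\le-\frac{\delta^-+s}{4000}+O(1/n).
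\end{equation}
In particular $\Ex\theta\le O(1/n)$, and \eqref{eq-size} yields $|\cF|\le\frac{2m-1}{12}n^2+O(n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm-other}}
\subsection{Lower Bound}
\noindent$\bullet$ \textbf{The cyclic construction.}\\
Let $\cL_2$ consist of the $3$-subsets of $\mathbb{Z}_n$ whose sum lies in $\{1,\ldots,m\}$.
There are $mn^2$ ordered triples with such a sum, and at most $3mn$ of them have a repeated entry. So $|\cL_2|\ge mn^2/6-mn/2$.

All codegrees in $\cL_2$ are at most $m$. By Lemma \ref{lem-structure}, it is both $(3m+2)$-admissible and $(3m+3)$-admissible.

\subsection{Upper Bound}
\begin{proof}
In both cases $\mu=m$.

\medskip
\noindent\textbf{Case 1:} $t=3m+2$.\\
Here $\gamma=0$. A tame vertex $x$ has $\theta(x,y)\le0$ for all but $O(1)$ vertices $y\in G$, so $g_x\le O(1/n)$.
A wild vertex has $g_x<0$ by Lemma \ref{lem-wild}.
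Lemma \ref{lem-B} now gives $\Ex\theta\le O(1/n)$, and \eqref{eq-size} gives $|\cF|\le mn^2/6+O(n)$.

\medskip
\noindent\textbf{Case 2:} $t=3m+3$.\\
Here $\gamma=1$. Let $C=\{b\in G:u_b>216\}$ and $\xi=|C|/n$. By Lemma \ref{lem-wild}, $g_b\le-3$ for every $b\in C$.
By Lemma \ref{lem-beta}, every $b\in G\setminus C$ has $\Delta_b\le216+2\mu\beta\le1816$.
We claim that every vertex $x$ satisfies
\begin{equation}\label{eq-case2}
g_x\le\frac{2000}{m}+\beta+\xi+O(1/n).
\end{equation}
This is clear for wild vertices, so let $x$ be tame.

Suppose first that $\psi(x,b)=1$ for some $b\in G\setminus C$ that is not exceptional for $x$.
Let $\varphi(a)\in\{-1,0,1\}$ be the sign of $\psi(x,a)$.
For an edge $abc$ far from $x$, Lemma \ref{lem-local}(b) gives $\psi(x,a)+\psi(x,c)\le0$, and hence $\varphi(a)+\varphi(c)\le0$.
Lemma \ref{lem-link} with $L=1$ and $\kappa=0$ shows that $\Ex\varphi\le(\Delta_b+3)/m\le2000/m$.
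Since $x$ is tame, $\theta(x,a)\le\varphi(a)$ for all but $O(1)$ vertices $a\in G$. Thus $g_x\le2000/m+\beta+O(1/n)$.

If there is no such $b$, then apart from $O(1)$ vertices we have $\theta(x,a)\le0$ on $G\setminus C$ and $\theta(x,a)\le1$ on $C$. So $g_x\le\xi+O(1/n)$. This proves \eqref{eq-case2}.

Use \eqref{eq-case2} for $x\notin C$ and the bound $g_x\le-3$ for $x\in C$. We obtain $\Ex g_x\le2000/m+\beta-2\xi+O(1/n)$.
Lemma \ref{lem-B} then gives $\Ex\theta\le2000/m+O(1/n)$, and the result follows from \eqref{eq-size}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm-stability}}
\begin{proof}
Let $\cH$ be obtained from $\cF$ as in Section 2, and keep the notation of Section 3.2.
By \eqref{eq-size} we have $\Ex\theta\ge-o(1)$, so \eqref{eq-assume} holds.
Inequality \eqref{eq-final} shows that $\delta^-=o(1)$ and $s=o(1)$. Lemma \ref{lem-gain} then shows that $\delta^+=o(1)$ and $\sigma=o(1)$.

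Every pair whose codegree is neither $m-1$ nor $m$ has $\rho\ge1$. So (i) follows from $s=o(1)$.
In particular only $o(n^2)$ pairs have codegree zero, and hence $|\cF\setminus\cH|=o(n^2)$.

There are $\sigma n^3=o(n^3)$ pairs $(x,E)$ in which $x$ has exactly one neighbour in $E$.
By Lemma \ref{lem-local}(b) and \eqref{eq-far}, there are $O(n^2)$ pairs in which it has three. This proves (ii).

Since $\Ex|\delta_x|=o(1)$, the density of $\Gamma$ is $\frac12+o(1)$.
For $E\in\cH$ let $\tau(E)$ be the proportion of vertices with an odd number of neighbours in $E$. By (ii) we have $\sum_E\tau(E)=o(n^2)$.
By \eqref{eq-parity}, every edge $xbc$ satisfies $|K(x,b)|\le|\delta_c|+2\tau(xbc)$.
Choosing one such edge for each pair of positive codegree gives
\[
\sum_{x,b}|K(x,b)|\le3mn\sum_{c}|\delta_c|+12\sum_{E\in\cH}\tau(E)+o(n^2)=o(n^2).
\]
The number of common neighbours of $x$ and $b$ equals $\frac n4\left(1+\delta_x+\delta_b+K(x,b)\right)$, so (iii) follows.
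\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}
We have not determined the asymptotics of $f(n,3m+1)$ for $4\le m<10^7$.
The cleaning step and Lemma \ref{lem-local}(a) do not need $m$ to be large. They show that the pairs of positive codegree in $\cH$ have average codegree at most $(t+1)/3$. Together with the lower bound in Theorem \ref{thm-main}, this gives
\[
m-\frac12-o(1)\le\frac{6f(n,3m+1)}{n^2}\le m+\frac23\qquad\text{for every }m\ge4 .
\]

For $m=4$ the lower bound is not the truth.
Take three disjoint copies $A_1,A_2,A_3$ of $\mathbb{Z}_N$ and three further vertices $z_1,z_2,z_3$.
Let $\cL_3$ consist of the transversal triples $(i,j,k)\in A_1\times A_2\times A_3$ with $i+j+k\in\{1,2,3,4\}$, together with all triples $z_iaa'$ with $a,a'\in A_i$.
It has $4N^2+3\binom N2$ edges, and it is $13$-admissible by Claim \ref{claim-L3}. Therefore
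\[
f(n,13)\ge\left(\frac{11}{3}-o(1)\right)\frac{n^2}{6},
\]
and $\frac{11}{3}>\frac72$.
The same construction with codegree $m$ on the crossing pairs gives the constant $(2m+3)/3$, which is smaller than $m-\frac12$ for $m\ge5$.
It would be interesting to know whether the upper bound in Theorem \ref{thm-main} holds for all $m\ge5$.

When $t$ is a multiple of three, Theorem \ref{thm-other} determines the best average codegree only up to an error of $2000/m$. We do not know its exact value.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
\subsection{Proof of Lemma \ref{lem-structure}}
We use the following known fact (see, for example, \cite{PR}): an intersecting $3$-graph whose edges cannot all be met by two vertices has at most $10$ edges.

\begin{proof}
Since $|\cI|\ge13$, there are two vertices $x,y$ such that every edge of $\cI$ contains one of them.
Let $L_x$ be the graph of pairs $ab$ with $xab\in\cI$ and $y\notin ab$, and define $L_y$ symmetrically.
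Both graphs are non-empty, because $\cI$ is non-trivial. Every edge of $L_x$ meets every edge of $L_y$, and $|\cI|\le m+|L_x|+|L_y|$.

Suppose that one of the two graphs has a single edge, say $L_y=\{ab\}$.
Then every edge of $\cI$ other than $yab$ contains one of the pairs $xy$, $xa$, $xb$.
So $|\cI|\le3m+1$, and equality forces all three pairs to have codegree $m$. This is the desired conclusion.

Now suppose that both graphs have at least two edges. As $|L_x|+|L_y|\ge2m+1$, we may assume that $|L_x|\ge m+1\ge5$.
Two disjoint edges in $L_y$ would force $|L_x|\le4$, so $L_y$ contains two edges of the form $zc$ and $zd$.
Every edge of $L_x$ contains $z$ or equals $cd$. Hence $L_x$ consists of $cd$ and exactly $m$ edges through $z$.
An edge of $L_y$ meets all of these, so it contains $z$ and meets $cd$.
Thus $|L_y|=2$ and $|\cI|\le2m+3<3m+1$, a contradiction.
\end{proof}

\subsection{Admissibility of the constructions}
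\begin{claim}\label{claim-L1}
For $m\ge4$ the $3$-graph $\cL_1$ is $(3m+1)$-admissible.
\end{claim}
\begin{proof}
All codegrees in $\cL_1$ are at most $m$.
Suppose that the claim fails. By Lemma \ref{lem-structure}, some vertex $(v,i)$ has codegree $m$ with all three vertices of some edge.
If this edge lies over the line $\{a,b,c\}$, then $\langle v,a\rangle=\langle v,b\rangle=\langle v,c\rangle=1$.
But the sum of these three values in $\mathbb{F}_2$ is $\langle v,a+b+c\rangle=0$, a contradiction.
\end{proof}

\begin{claim}\label{claim-L3}
The $3$-graph $\cL_3$ is $13$-admissible.
\end{claim}
\begin{proof}
Let $\cI\subset\cL_3$ be a non-trivial intersecting family.
In the $3$-graph of transversal triples all codegrees are at most $4$, and two vertices of the same part have codegree $0$.
So if all edges of $\cI$ are transversal, then $|\cI|\le12$ by Lemma \ref{lem-structure}.

Otherwise we may assume that $z_1aa'\in\cI$. Then no edge of $\cI$ contains $z_2$ or $z_3$, and $\cI$ contains a transversal triple because it is non-trivial.
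The vertex in $A_1$ of any transversal triple of $\cI$ lies in every edge of $\cI$ through $z_1$.
If there were two edges through $z_1$, then their common vertex in $A_1$ would lie in all edges of $\cI$. So $z_1aa'$ is the only one.

Every other edge of $\cI$ contains exactly one of $a$ and $a'$. Let $L_a$ and $L_{a'}$ be the two resulting link graphs.
They are non-empty, they have maximum degree at most $4$, and every edge of one meets every edge of the other.
If one of them has a single edge, then the other has at most $8$ edges.
If both have at least two edges, then each has at most $5$, as in the proof of Lemma \ref{lem-structure}.
In either case $|\cI|\le11$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
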